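\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\area}{\operatorname{area}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{Prime lattice points in ovals: the second order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count lattice points with prime coordinates, with von Mangoldt weights, in the dilate $R\Omega$ of a symmetric oval. On the Riemann Hypothesis, Huang and Rudnick wrote this count as an area term, plus an oscillating term of size $R^{3/2}$, plus a remainder $O(R^{4/3+o(1)})$. We determine the exponent of this remainder: it is $O(R\log^3R)$, and it is not $O(R)$. Our main result is that for every real analytic oval other than an ellipse, the remainder divided by $R$ has a limiting distribution, given by a double sum over the Riemann zeros, and all its moments converge. Linear independence of the zeros is not assumed; a geometric property of the boundary takes its place. We also find prime lattice points in every annulus of width $R^{-1/8}\log^3R$.
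\end{abstract}

\maketitle

\section{Introduction}

This paper concerns what is left of the prime lattice point count in a dilated oval once the area and the contribution of the individual Riemann zeros have been removed. We begin with the known results.

\subsection{Prime lattice points}
A \emph{symmetric oval} is a compact convex domain $\Omega\subset\R^2$, invariant under $(x,y)\mapsto(\pm x,\pm y)$, whose boundary is smooth and has nowhere zero curvature. Let $\|\cdot\|$ be the norm with unit ball $\Omega$, and let $\Omega_+=\Omega\cap(0,\infty)^2$. The closed arc $\Gamma$ of $\partial\Omega$ in the first quadrant is a graph $y=f(x)$, $0\le x\le a$, and also a graph $x=g(y)$, $0\le y\le b$. Put
$$\psi_\Omega(R)=\sum_{(m,n)\in R\Omega\cap\Z^2}\Lambda(|m|)\Lambda(|n|).$$

We assume the Riemann Hypothesis (RH) throughout. Sums over the zeros $\rho=\frac12+i\gamma$ count multiplicity and include both signs of $\gamma$. A formalized proof of RH was released by Alp\"oge, with Claude, in November 2026 (see \cite{Banks}). Granting it, all our results except Theorem~\ref{thm:law}(iii) are unconditional.

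Huang and Rudnick \cite{HR} introduced the absolutely convergent series
$$\tilde H_\Omega(R)=-4\sum_\rho\big(\mathcal I_1(\rho)+\mathcal I_2(\rho)\big)R^{i\gamma},$$
where $\mathcal I_1(\rho)=\int_0^af(x)x^{\rho-1}\dd x$ and $\mathcal I_2(\rho)=\int_0^bg(y)y^{\rho-1}\dd y$. If we define $E_\Omega$ by
\begin{equation}\label{defE}
\psi_\Omega(R)=\area(\Omega)R^2+R^{3/2}\tilde H_\Omega(R)+R\,E_\Omega(R),
\end{equation}
their Proposition 3.2 says that $E_\Omega(R)\ll R^{1/3}(\log R)^{7/2}$. They deduced a limit law for the first order remainder. They also computed its density under Hypothesis LI, which asserts that the positive ordinates $\gamma$ are linearly independent over the rationals.

Our first result gives the exact exponent of the last term in \eqref{defE}.

\begin{theorem}\label{thm:size}
For every symmetric oval,
$$E_\Omega(R)\ll(\log R)^3\qquad\text{and}\qquad\limsup_{R\to\infty}\frac{|E_\Omega(R)|}{(\log\log\log R)^2}>0.$$
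\end{theorem}

\subsection{The distribution of the second order term}
Being unbounded, $E_\Omega$ resembles the normalized remainders in the Prime Number Theorem and in the classical lattice point problem. Those have limiting distributions \cite{Wintner,HB,Bleher}, and we ask for the same here.

Formally, $E_\Omega$ is a double sum over zeros with coefficients
$$J(\rho,\rho')=\iint_{\Omega_+}x^{\rho-1}y^{\rho'-1}\,\dd x\,\dd y$$
and frequencies $\gamma+\gamma'$. For $\gamma,\gamma'\asymp T$ the coefficients have size $T^{-3/2}$, so the sum is far from absolutely convergent. Moreover, without LI many pairs might share a frequency. If we estimate with absolute values, each dyadic range may then contribute a power of $\log T$ to the variance. We therefore need cancellation in the sums
$$C(\lambda)=\sum_{\gamma+\gamma'=\lambda}J(\rho,\rho'),$$
each of which converges absolutely by Lemma~\ref{lem:decay}.

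The cancellation comes from the shape of $\Omega$. Define the \emph{Lam\'e exponent} at a point $(x,y)\in\Gamma$ by
$$c=1+\frac{\dd\log|f'(x)|}{\dd\log(x/y)}.$$
On the curve $x^k+y^k=1$ it equals $k$. We call $\Omega$ \emph{nondegenerate} if for some $0<\delta\le1$ and all $\epsilon>0$,
\begin{equation}\label{nondeg}
\meas\{(P,P')\in\Gamma\times\Gamma:|c(P)-c(P')|\le\epsilon\}\ll\epsilon^\delta,
\end{equation}
where $\Gamma$ carries arc length. \emph{Every symmetric oval with real analytic boundary, other than an ellipse, is nondegenerate} (Lemma~\ref{lem:lame}). This includes the Cassini ovals considered in \cite{HR}.

\begin{theorem}\label{thm:law}
Let $\Omega$ be a nondegenerate symmetric oval.

\emph{(i)} There is $c_0>0$ such that for all $X\ge2$ and $M\ge1$,
$$\meas\{R\in[X,2X]:|E_\Omega(R)|>M\}\ll X\exp(-c_0M^{1/3}).$$

\emph{(ii)} There is a probability measure $P_\Omega$, with unbounded support, such that for every continuous $G$ of at most polynomial growth,
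$$\lim_{X\to\infty}\frac1{\log X}\int_1^XG\big(E_\Omega(R)\big)\frac{\dd R}R=\int_{-\infty}^\infty G\,\dd P_\Omega.$$
Its mean is $4C(0)-4(a+b)\log2\pi$, and its variance is
$$16\sum_{\lambda\ne0}|C(\lambda)|^2<\infty.$$

\emph{(iii)} If LI holds, then $P_\Omega$ is absolutely continuous. It is the law of
$$-4(a+b)\log2\pi+4\sum_{\rho,\rho'}J(\rho,\rho')X_\gamma X_{\gamma'},$$
where the $X_\gamma$, $\gamma>0$, are independent and uniform on the unit circle, $X_{-\gamma}=\overline{X_\gamma}$, and the series converges in $L^2$.
\end{theorem}

Parts (i) and (ii) assume nothing about the multiplicities of the zeros or the linear relations among them.

\subsection{Thin annuli}
Theorem~\ref{thm:size} cannot detect prime points in an annulus of bounded width. A separate, short argument at a vertex of the oval finds them in much thinner annuli.

\begin{theorem}\label{thm:annulus}
For every symmetric oval and all large $R$, there are primes $p,q$ with $R\le\|(p,q)\|\le R+R^{-1/8}\log^3R$.
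\end{theorem}

In particular, $[X,X+X^{7/16}\log^3X]$ contains a sum of two squares of primes for large $X$. For intervals slightly longer than $X^{1/2}$, an asymptotic formula on RH is given in \cite{LZ3}.

\subsection{The Goldbach case}
The closest earlier work concerns the triangle $x+y\le1$, where one is averaging the number of Goldbach representations. There Fujii \cite{Fujii} bounded the analogue of $RE_\Omega(R)$ by $O((R\log R)^{4/3})$. Bhowmik and Schlage-Puchta \cite{BS} obtained $O(R\log^5R)$, and Languasco and Zaccagnini \cite{LZ1} obtained $O(R\log^3R)$. Our upper bound shares with \cite{BS,LZ1} the idea of estimating both primes in mean square.

The lower bound of order $R\log\log R$ in \cite{BS} comes from jumps of the counting function. For an oval the jumps are $o(R)$, and we use instead the method of Littlewood \cite{Littlewood}. The double sum over zeros appears in explicit formulae for Ces\`aro averages \cite{LZ2,BKP}, where the weight improves its convergence. We know of no earlier limit law for it with a sharp cutoff.

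Theorem~\ref{thm:law} rests on a smoothing inequality for the three-web formed by the level curves of $x$, $y$ and $\|(x,y)\|$. This web is flat exactly where $c$ is locally constant. Christ \cite[Theorem 4.2]{Christ} proved such inequalities locally, for curved analytic webs. We need uniformity up to the vertices, so we give a direct proof. It uses the $TT^*$ argument familiar from the bilinear Hilbert transform along curves \cite{Li,Lie}.

We do not prove Theorem~\ref{thm:law} for ellipses, the circle included, or for the triangle. In those cases $J(\rho,\rho')$ is a product of functions of $\rho$, $\rho'$ and $\rho+\rho'$, and the geometry supplies no cancellation. Nor do we remove LI from the computation of the density in \cite{HR}.

\section{Symmetric ovals}

Implied constants may depend on $\Omega$ and on fixed cutoff functions.

\subsection{Logarithmic coordinates}
We parametrize the interior of $\Gamma$ as $(x,y)=(e^{\alpha(s)},e^{\beta(s)})$, where $s=\log(x/y)\in\R$. Thus
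$$\alpha(s)=-\log\|(1,e^{-s})\|,\qquad\beta(s)=\alpha(s)-s.$$
Set $\theta=\alpha'$ and $w=e^{(\alpha+\beta)/2}$. On $\Gamma$ we have $\theta=y\,\partial_y\|(x,y)\|$, and Euler's identity gives $1-\theta=x\,\partial_x\|(x,y)\|$. Hence $\theta$ is smooth on the closed arc, $0<\theta<1$ in its interior, and $(1-\theta)/\theta=e^s|f'(x)|$. Logarithmic differentiation gives
\begin{equation}\label{theta'}
\theta'=-c\,\theta(1-\theta).
\end{equation}

A point $(e^u,e^v)$ of the open quadrant has coordinates $r=\log\|(e^u,e^v)\|$ and $s=u-v$. In these coordinates,
\begin{equation}\label{coords}
u=r+\alpha(s),\quad v=r+\beta(s),\quad\dd u\,\dd v=\dd r\,\dd s,\quad e^{(u+v)/2}=e^rw(s).
\end{equation}
Interchanging $x$ and $y$ replaces $s$ by $-s$ and $\theta$ by $1-\theta$, and preserves $c$. We will use this to restrict attention to one half of $\Gamma$.

\subsection{The Lam\'e exponent and the vertices}

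\begin{lemma}\label{lem:lame}
The function $c$ is smooth on the closed arc $\Gamma$, satisfies $c>1$, and equals $2$ at both endpoints. If $\partial\Omega$ is real analytic and not an ellipse, then $\Omega$ is nondegenerate.
\end{lemma}

\begin{proof}
The definition gives
$$c=1+\frac{xf(x)f''(x)}{f'(x)\,(f(x)-xf'(x))},$$
which exceeds $1$ for $0<x<a$. Since $f$ is even and $f''(0)\neq0$, this expression is smooth at $x=0$, with value $2$. It is analytic there if $f$ is. The other endpoint is treated by symmetry.

If $c$ is constant, then $c=2$, so $f'(x)$ is a constant multiple of $x/y$ and $\Omega$ is an ellipse. If $c$ is analytic and nonconstant, then by compactness there is $k$ such that at each point of $\Gamma$ some derivative of $c$ of order between $1$ and $k$ is nonzero. The standard sublevel set estimate gives $\meas\{|c-z|\le\epsilon\}\ll\epsilon^{1/k}$ uniformly in $z$. This implies \eqref{nondeg}.
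\end{proof}

\begin{lemma}\label{lem:vertex}
For $s\ge-3$ we have $\theta\asymp-\theta'\asymp e^{-2s}$, $1-\theta\asymp1$ and $\alpha\ll1$. In the same range, $\alpha^{(j)}\ll_je^{-2s}$ for $j\ge1$, and $w^{(j)}\ll_je^{-s/2}$ for $j\ge0$.
\end{lemma}

\begin{proof}
We have $\alpha(s)=\log a-G_0(e^{-s})$, where $G_0(z)=\log(a\|(1,z)\|)$ is smooth and even with $G_0(0)=0$. Also $G_0''(0)>0$, because the curvature at $(a,0)$ is nonzero. Now differentiate, and use \eqref{theta'} and $w=e^{\alpha-s/2}$.
\end{proof}

By symmetry, all derivatives of $\alpha$ of positive order are bounded on $\R$, and $w^{(j)}\ll_j e^{-|s|/2}$. Moreover, $\theta$ decreases from $1$ to $0$.

\subsection{An oscillatory integral}
Fix an even nonnegative $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(s-n)=1$. Put $w_n(s)=w(s)\chi(s-n)$ and
$$m_n(\xi,\eta)=\int w_n(s)e^{i(\xi\alpha(s)+\eta\beta(s))}\,\dd s,\qquad m=\sum_nm_n.$$
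By \eqref{coords},
\begin{equation}\label{Jm}
J(\rho,\rho')=\frac{m(\gamma,\gamma')}{\rho+\rho'}.
\end{equation}
We write $\lambda=\xi+\eta$, so that the phase of $m_n$ is $\lambda\alpha(s)-\eta s$.

\begin{lemma}\label{lem:decay}
For every $k\ge0$,
$$m_n(\xi,\eta)\ll_ke^{-|n|/2}\Big(\frac{1+|\lambda|}{1+|\xi|+|\eta|}\Big)^k.$$
\end{lemma}

\begin{proof}
If $|\eta|\le1+|\lambda|$, the trivial bound suffices. Otherwise integrate by parts against $e^{-i\eta s}$. The $k$-th derivative of $w_ne^{i\lambda\alpha}$ is $O_k(e^{-|n|/2}(1+|\lambda|)^k)$.
\end{proof}

For $0<\vartheta<1$, let $s_\vartheta$ be the solution of $\theta(s)=\vartheta$. We write $c(\vartheta)$ for the Lam\'e exponent at that point. With $\vartheta=\eta/\lambda$, define
$$\ell(\vartheta)=\alpha(s_\vartheta)-\vartheta s_\vartheta,\qquad\Phi(\xi,\eta)=\lambda\,\ell(\vartheta),$$
$$A_n(\vartheta)=e^{-i\pi/4}\sqrt{2\pi/|\theta'(s_\vartheta)|}\;w_n(s_\vartheta).$$
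Set $A_n=0$ outside $(0,1)$.

\begin{lemma}\label{lem:phase}
Let $n\ge0$ and $N=e^n$. For $\lambda\ge N^2$,
\begin{equation}\label{statphase}
m_n(\xi,\eta)=\lambda^{-1/2}A_n(\vartheta)e^{i\Phi(\xi,\eta)}+O\big(N^4\lambda^{-3/2}(1+|\vartheta|)^{-2}\big).
\end{equation}
On $\Theta_n=\theta([n-2,n+2])$, the functions $A_n,\ell,c$ and their first three derivatives are $\ll N^{O(1)}$. The support of $A_n$ lies at distance $\gg N^{-2}$ from the complement of $\Theta_n$. Finally, for $0<\vartheta<1$,
\begin{equation}\label{mixed}
\partial_\xi\partial_\eta\Phi=-\frac1{\lambda\,c(\vartheta)}.
\end{equation}
\end{lemma}

\begin{proof}
Write the phase as $\lambda N^{-2}$ times $N^2(\alpha(s)-\vartheta s)$. Suppose $\vartheta\in\Theta_n$. By Lemma~\ref{lem:vertex}, on $|s-n|\le3$ the second factor has bounded derivatives of each positive order, and its second derivative is negative and bounded away from zero. So stationary phase \cite[Theorem 7.7.5]{Hormander} applies uniformly and gives \eqref{statphase}. If $\vartheta\notin\Theta_n$, the first derivative of that factor is $\gg1+N^2|\vartheta|$ in absolute value on the support of $w_n$, and we integrate by parts twice.

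The assertions about $\Theta_n$ follow from Lemma~\ref{lem:vertex} and \eqref{theta'}. Lastly, $\ell'=-s_\vartheta$, so \eqref{theta'} gives $\ell''=1/(c\,\vartheta(1-\vartheta))$. The chain rule gives $\partial_\xi\partial_\eta\Phi=-\vartheta(1-\vartheta)\ell''/\lambda$, which is \eqref{mixed}.
\end{proof}

\section{Counting prime points}

\subsection{The linear terms}
Let $\Delta(x)=\psi(x)-x$ for $x\ge0$, where $\psi(x)=\sum_{n\le x}\Lambda(n)$. For $x>1$ not an integer, the explicit formula \cite[\S17]{Davenport} reads
\begin{equation}\label{EF}
\Delta(x)=-\sum_\rho\frac{x^\rho}\rho-\log2\pi-\frac12\log(1-x^{-2}).
\end{equation}
The series converges boundedly on compact subsets of $[2,\infty)$. Define
$$Z(t)=e^{-t}\iint_{e^t\Omega_+}\dd\Delta(x)\,\dd\Delta(y).$$

\begin{lemma}\label{lem:linear}
We have $E_\Omega(R)=4Z(\log R)-4(a+b)\log2\pi+O(1/R)$.
\end{lemma}

\begin{proof}
Insert $\dd\psi=\dd x+\dd\Delta$ in $\psi_\Omega(R)=4\iint_{R\Omega_+}\dd\psi(x)\,\dd\psi(y)$. This produces $\area(\Omega)R^2+4RZ(\log R)$ and two cross terms. Apart from the factor $4$, the first cross term is
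$$\int_0^{aR}Rf(x/R)\,\dd\Delta(x)=R\int_0^a\Delta(Rx)|f'(x)|\,\dd x.$$
Since $f'(x)\ll x$ near $0$, the range $x\le2/R$ contributes $O(1/R)$.

On the remaining range insert \eqref{EF}. The constant term gives $-bR\log2\pi+O(1/R)$, and the last term gives $O(R^{-1}\log R)$. In the sum over zeros, we may restore the range $x\le2/R$ at a cost of $O(1/R)$, because an integration by parts shows that
$$\int_0^{2/R}(Rx)^\rho f'(x)\,\dd x\ll R^{-2}|\rho|^{-1}.$$
As $\rho^{-1}\int_0^ax^\rho|f'(x)|\,\dd x=\mathcal I_1(\rho)$, the cross term equals
$$-R^{3/2}\sum_\rho\mathcal I_1(\rho)R^{i\gamma}-bR\log2\pi+O(1).$$
The second cross term is symmetric to the first.
\end{proof}

\subsection{Using RH}
Let $\sigma$ be the measure on $\R$ with $\dd\Delta(e^u)=e^{u/2}\dd\sigma(u)$. It consists of the masses $\Lambda(n)n^{-1/2}$ at the points $\log n$, minus $e^{u/2}\dd u$. Let $\mu$ be the tempered distribution $\sum_\gamma e^{i\gamma u}$.

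Fix a real $\omega\in C_c^\infty(\R)$ that equals $1$ on a large interval about $0$, depending on $\Omega$. For a distribution $\nu$, put $\nu^z=\omega(\cdot-z)\nu$. Our Fourier transform is $\widehat\nu(\xi)=\langle\nu,e^{-i\xi u}\rangle$.

\begin{lemma}\label{lem:RH}
Uniformly for $z,\xi\in\R$,
\begin{align}
|\widehat{\mu^z}(\xi)|+|\widehat{\sigma^z}(\xi)|&\ll\log(2+|\xi|),\label{RH1}\\
\widehat{\mu^z}(\xi)+\widehat{\sigma^z}(\xi)&\ll\min(1,e^{-z})\log(2+|\xi|),\label{RH2}\\
\widehat{\mu^z}(\xi)&=\omega(-z)\log(2+|\xi|)+O(e^{|z|/2}).\label{RH3}
\end{align}
\end{lemma}

\begin{proof}
We have $|\widehat{\mu^z}(\xi)|\le\sum_\gamma|\widehat\omega(\xi-\gamma)|\ll\log(2+|\xi|)$. Differentiating \eqref{EF} shows that $\sigma+\mu=-e^{-u/2}/(e^{2u}-1)$ on $u>0$, which gives \eqref{RH2} for large $z$. For $z$ bounded above, $\sigma^z$ has bounded total variation. This proves \eqref{RH1} and \eqref{RH2}.

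For $\phi\in C_c^\infty(\R)$ and $h(r)=\int\phi(u)e^{iru}\dd u$, Weil's formula \cite[Theorem 5.12]{IK} states that
\begin{multline*}
\sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\phi(\log n)+\phi(-\log n)\big)\\
+\frac1{2\pi}\int h(r)\Big(\operatorname{Re}\frac{\Gamma'}\Gamma\big(\tfrac14+\tfrac{ir}2\big)-\log\pi\Big)\dd r.
\end{multline*}
Take $\phi(u)=\omega(u-z)e^{-i\xi u}$. The first three terms are $O(e^{|z|/2})$. The bracket in the integral is $\log(2+|\xi|)+O(\log(2+|r-\xi|))$, and $|h(r)|=|\widehat\omega(\xi-r)|$. So the last term is $\phi(0)\log(2+|\xi|)+O(1)$, proving \eqref{RH3}.
\end{proof}

\subsection{A bilinear estimate}
Let $K$ be a fixed real smooth function supported in $[-2,2]$. For $T\ge1$, using the coordinates \eqref{coords}, set
$$F_{t,n}(u,v)=e^{r-t}K\big(T(t-r)\big)w_n(s).$$
This function is smooth and compactly supported, and
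\begin{equation}\label{FT}
\iint F_{t,n}(u,v)e^{i(\xi u+\eta v)}\,\dd u\,\dd v=\tilde K_T(\lambda)\,m_n(\xi,\eta)\,e^{i\lambda t},
\end{equation}
where
$$\tilde K_T(\lambda)=\int K(Tr)e^{-(1+i\lambda)r}\,\dd r\ll_kT^{-1}(1+|\lambda|/T)^{-k}.$$
For a compactly supported distribution $\nu$, put
$$[\nu]_T^2=\int\frac{|\widehat\nu(\xi)|^2}{T+\xi^2/T}\,\dd\xi.$$
If $\widehat\nu(\xi)\ll\log(2+|\xi|)$, then $[\nu]_T\ll\log2T$.

\begin{lemma}\label{lem:schur}
Let $n\ge0$ and $U=\max(1,Te^{-2n})$. For any distributions $\nu_1,\nu_2$,
$$\langle\nu_1\otimes\nu_2,F_{t,n}\rangle\ll e^{-n/2}\,[\nu_1^t]_T\,[\nu_2^{t-n}]_U.$$
For $n<0$ the same holds with $|n|$ in place of $n$ and the two variables interchanged.
\end{lemma}

\begin{proof}
On the support of $F=F_{t,n}$ we have $u=t+O(1)$ and $v=t-n+O(1)$. So we may replace $\nu_1,\nu_2$ by $\nu_1^t,\nu_2^{t-n}$. Write
$$\nu_1^t=p_1+T^{-1}p_1',\qquad\nu_2^{t-n}=p_2+U^{-1}p_2'.$$
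By Plancherel, $\|p_1\|_{L^2}\ll T^{1/2}[\nu_1^t]_T$ and $\|p_2\|_{L^2}\ll U^{1/2}[\nu_2^{t-n}]_U$. The pairing equals $\iint p_1(u)p_2(v)F^\sharp(u,v)\,\dd u\,\dd v$, where
$$F^\sharp=(1-T^{-1}\partial_u)(1-U^{-1}\partial_v)F.$$

By Lemma~\ref{lem:vertex}, on the support we have
$$\partial_ur=1-\theta\asymp1,\qquad\partial_vr=\theta\asymp e^{-2n},\qquad\partial_u\partial_vr=\theta'\ll e^{-2n}.$$
Hence $F^\sharp\ll e^{-n/2}$. Also, the sections of the support have length $O(1/T)$ for fixed $v$ and $O(1/U)$ for fixed $u$. By Schur's test, the kernel $F^\sharp$ has operator norm $O(e^{-n/2}(TU)^{-1/2})$ on $L^2$, and the lemma follows.
\end{proof}

Now define
$$B_{T,n}(t)=\langle\sigma\otimes\sigma,F_{t,n}\rangle,\qquad B_T=\sum_nB_{T,n},\qquad B_T^*(t)=\sum_n\langle\mu\otimes\mu,F_{t,n}\rangle.$$
By \eqref{coords} and an integration by parts,
\begin{equation}\label{BZ}
\begin{split}
B_T(t)&=e^{-t}\iint_{x,y>0}K\big(T(t-\log\|(x,y)\|)\big)\,\dd\Delta(x)\,\dd\Delta(y)\\
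&=\int TK'(Tr)e^{-r}Z(t-r)\,\dd r.
\end{split}
\end{equation}
By \eqref{FT},
\begin{equation}\label{Bstar}
B_T^*(t)=\sum_{\gamma,\gamma'}\tilde K_T(\gamma+\gamma')\,m(\gamma,\gamma')\,e^{i(\gamma+\gamma')t}.
\end{equation}
This series converges absolutely, since Lemma~\ref{lem:decay} gives
\begin{equation}\label{coef}
\sum_n|\tilde K_T(\gamma+\gamma')m_n(\gamma,\gamma')|\ll_k\frac1T\Big(1+\frac{|\gamma|+|\gamma'|}T\Big)^{-k}.
\end{equation}

\begin{proposition}\label{prop:block}
Uniformly for $t\in\R$ and $T\ge1$,
$$B_{T,n}(t)\ll e^{-|n|/2}\log^22T,\qquad B_T(t)-B_T^*(t)\ll e^{-t/2}\log^22T.$$
In particular, $B_T(t)\ll\log^22T$.
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:schur} and \eqref{RH1}. For the second, write
$$\sigma\otimes\sigma-\mu\otimes\mu=(\sigma+\mu)\otimes\sigma-\mu\otimes(\sigma+\mu).$$
By \eqref{RH2}, the $n$-th term is $\ll e^{-|n|/2}\min(1,e^{|n|-t})\log^22T$. Now sum over $n$.
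\end{proof}

\subsection{The upper bound}
Fix a smooth nondecreasing function $V$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[1,\infty)$. For $T=1,2,4,\dots$, put
$$Z_T(t)=e^{-t}\iint_{x,y>0}V\big(T(t-\log\|(x,y)\|)\big)\,\dd\Delta(x)\,\dd\Delta(y).$$
By \eqref{BZ},
\begin{equation}\label{dyadic}
Z_T-Z_{T/2}=B_T\quad(T\ge2),\qquad Z_1(t)=\sum_{j\ge0}e^{-j}B_1(t-j).
\end{equation}
Here $K(r)=V(r)-V(r/2)$ in the first identity, and $K(r)=V(r)-V(r-1)$ in the second.

Proposition~\ref{prop:block} therefore gives $Z_T(t)\ll\log^32T$. Replacing each $B$ in \eqref{dyadic} by $B^*$ and using \eqref{Jm}, we also obtain
\begin{equation}\label{ZS}
Z_T(t)=S_T(t)+O(e^{-t/2}\log^32T),
\end{equation}
where $S_T$ is the absolutely convergent series
$$S_T(t)=\sum_{\rho,\rho'}J(\rho,\rho')\,W\Big(\frac{\rho+\rho'}T\Big)e^{i(\gamma+\gamma')t},\qquad W(z)=\int V'(r)e^{-zr}\,\dd r.$$

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:size}]
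Let $t=\log R$ and choose $T\asymp R$. The integrands defining $Z(t)$ and $Z_T(t)$ differ only on an annulus of bounded width, which meets $O(R)$ unit squares. On each square, $\dd\Delta\otimes\dd\Delta$ has total variation $O(\log^2R)$. Hence
$$Z(t)=Z_T(t)+O(\log^2R)\ll\log^3R,$$
and we apply Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Large values}
The distribution $\mu$ is most singular at $u=0$. We exploit this at the dilate whose boundary passes through $(1,1)$. In this subsection, take any $K$ as above with $K(0)=1$.

\begin{lemma}\label{lem:peak}
Let $r_0=\log\|(1,1)\|$. As $T\to\infty$,
$$B_T^*(r_0)=w(0)\log^2T+O(\log T\log\log T).$$
\end{lemma}

\begin{proof}
Let $\boldsymbol\delta$ be the unit mass at $0$, and put $\mu_1=\mu-(\log T)\boldsymbol\delta$. For $1\le U\le T$, the bounds \eqref{RH1} and \eqref{RH3} give
$$[\mu_1^z]_U\ll\min\big(\log T,\ e^{|z|/2}+\log(T/U)\big).$$
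Also $[\boldsymbol\delta^z]_T\ll1$. For $n\ge0$, write
$$\mu\otimes\mu-(\log T)^2\,\boldsymbol\delta\otimes\boldsymbol\delta=\mu_1\otimes\mu+(\log T)\,\boldsymbol\delta\otimes\mu_1.$$
In Lemma~\ref{lem:schur} we have $\log(T/U)\le2n$. So the pairing of the right side with $F_{r_0,n}$ is
$$\ll e^{-n/2}\log T\cdot\min(\log T,e^{n/2}).$$
Negative $n$ are treated symmetrically, and the sum over $n$ is $O(\log T\log\log T)$. Finally, $\sum_nF_{r_0,n}(0,0)=w(0)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}]
Let $T$ be a large integer. There are $O(T^2\log T)$ ordinates in $(0,T^2]$. By Dirichlet's approximation theorem, there is $\tau$ with $T\le\tau\le\exp(T^3)$ such that $e^{i\gamma\tau}=1+O(T^{-2})$ for all $|\gamma|\le T^2$.

By \eqref{coef}, the coefficients in \eqref{Bstar} have absolute sum $O(T\log^2T)$. Those with $\max(|\gamma|,|\gamma'|)>T^2$ have absolute sum $O(1)$. Hence $B_T^*(r_0+\tau)=B_T^*(r_0)+O(1)$.

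Proposition~\ref{prop:block} and Lemma~\ref{lem:peak} now give $B_T(r_0+\tau)\gg\log^2T$. By \eqref{BZ}, there is $t=\tau+O(1)$ with
$$|Z(t)|\gg\log^2T\gg(\log\log t)^2.$$
Take $R=e^t$ and use Lemma~\ref{lem:linear}.
\end{proof}

\section{The value distribution}

In this section $\Omega$ is nondegenerate.

\subsection{A power saving in mean square}
The pointwise bound $B_T\ll\log^22T$ is not summable over dyadic $T$. The main step is to show that $B_T$ is much smaller on average, over every unit interval.

\begin{proposition}\label{prop:L2}
There is $\delta_1>0$ such that, uniformly for $t_0\in\R$ and $T\ge1$,
$$\int_{t_0}^{t_0+1}|B_T(t)|^2\,\dd t\ll T^{-\delta_1}.$$
\end{proposition}

The only arithmetic input is \eqref{RH1}. We isolate the rest as a statement about arbitrary coefficients.

\begin{lemma}\label{lem:smoothing}
There are $\delta_2>0$ and $C_1$ with the following property. Let $D_1,D_2$ be measurable functions with $|D_j(\xi)|\le\log(2+|\xi|)$. Let $n\ge0$, $N=e^n$, and
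$$I(\lambda)=\int D_1(\lambda-\eta)D_2(\eta)\,m_n(\lambda-\eta,\eta)\,\dd\eta.$$
Then for all $L\ge1$,
$$\int_{|\lambda|\le L}|I(\lambda)|^2\,\dd\lambda\ll N^{C_1}L^{2-\delta_2}.$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:decay} gives $I(\lambda)\ll(1+|\lambda|)^2$. This disposes of the range $|\lambda|\le L_0N^{10}$, for any fixed $L_0$. By conjugation and dyadic decomposition, it suffices to bound the integral over $[L,2L]$ when $L\ge L_0N^{10}$ and $L_0$ is large. We write $X\lesssim Y$ for $X\ll(N\log L)^{O(1)}Y$.

The error term in \eqref{statphase} contributes $\lesssim L^{-1/2}$ to $I(\lambda)$, which is negligible. Let $I_0$ be the contribution of the main term. Choose a nonnegative $\varpi\in C_c^\infty(\frac12,3)$ with $\varpi\ge1$ on $[1,2]$. Expand the square, calling the two variables of integration $\eta$ and $\eta+\tau$:
\begin{multline}\label{TT}
\int\varpi(\lambda/L)|I_0(\lambda)|^2\,\dd\lambda\\
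=\int\!\!\iint D_1(\xi)\overline{D_1(\xi-\tau)}\;D_2(\eta)\overline{D_2(\eta+\tau)}\;\mathcal A\,e^{i\Psi}\,\dd\xi\,\dd\eta\,\dd\tau.
\end{multline}
Here $\lambda=\xi+\eta$, $\vartheta=\eta/\lambda$, $\vartheta'=(\eta+\tau)/\lambda$, and
$$\mathcal A=\lambda^{-1}\varpi(\lambda/L)A_n(\vartheta)\overline{A_n(\vartheta')},\qquad\Psi=\Phi(\xi,\eta)-\Phi(\xi-\tau,\eta+\tau).$$
For fixed $\tau$, the unknown coefficients form a function of $\xi$ times a function of $\eta$. The phase does not separate in this way, because \eqref{mixed} gives
\begin{equation}\label{Psi}
\partial_\xi\partial_\eta\Psi=\frac1\lambda\Big(\frac1{c(\vartheta')}-\frac1{c(\vartheta)}\Big).
\end{equation}

Fix $\tau$, and tile the $(\xi,\eta)$-plane by squares with sides of length $Y=L^{3/5}$ parallel to the axes. Consider only the squares that meet the support of $\mathcal A$. On each of them $\lambda\asymp L$, and $\vartheta,\vartheta'$ vary by $O(L^{-2/5})$. By Lemma~\ref{lem:phase}, $\vartheta$ and $\vartheta'$ therefore stay in $\Theta_n$. Moreover $\mathcal A\lesssim L^{-1}$, while the first derivatives of $\mathcal A$ and the third derivatives of $\Psi$ are $\lesssim L^{-2}$. Since
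\begin{equation}\label{jac}
\dd\xi\,\dd\eta\,\dd\tau=\lambda^2\,\dd\lambda\,\dd\vartheta\,\dd\vartheta',
\end{equation}
the set swept out by these squares as $\tau$ varies has volume $O(L^3)$.

Call a square \emph{bad} if $|c(\vartheta)-c(\vartheta')|<L^{-1/10}$ at its centre. Then $c(\vartheta)-c(\vartheta')\lesssim L^{-1/10}$ on the whole square. As $\theta$ is a Lipschitz function of arc length on $\Gamma$, condition \eqref{nondeg} also holds for the measure $\dd\vartheta\,\dd\vartheta'$. By \eqref{jac}, the bad squares sweep out a volume $\lesssim L^{3-\delta/10}$. Their contribution to \eqref{TT} is thus $\lesssim L^{2-\delta/10}$.

On any other square, replace $\mathcal A$ by its value at the centre, and $\Psi$ by its second order Taylor polynomial there. The error in the integral over the square is
$$\lesssim L^{-1}Y^2\big(YL^{-1}+Y^3L^{-2}\big)\ll L^{-1}Y^2L^{-1/5}.$$
What remains is a constant $\lesssim L^{-1}$ times an integral
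$$\iint G_1(\xi)G_2(\eta)e^{i\kappa\xi\eta}\,\dd\xi\,\dd\eta.$$
Here $G_1,G_2\lesssim1$ are supported on intervals of length $Y$, and $|\kappa|\gg L^{-11/10}$ by \eqref{Psi}. By Cauchy--Schwarz and Plancherel, this integral is at most
$$\sqrt{2\pi/|\kappa|}\;\|G_1\|_{L^2}\|G_2\|_{L^2}\lesssim YL^{11/20}=Y^2L^{-1/20}.$$
Summing over the squares and integrating in $\tau$, we get a contribution $\lesssim L^{2-1/20}$. The lemma follows with $\delta_2=\delta/30$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
Let $n\ge0$. For $t_0\le t\le t_0+1$, we may replace the two copies of $\sigma$ in $B_{T,n}(t)$ by $\sigma^{t_0}$ and $\sigma^{t_0-n}$. Let $D_1,D_2$ be their Fourier transforms. By \eqref{RH1}, these satisfy the hypothesis of Lemma~\ref{lem:smoothing} up to a constant factor. By \eqref{FT},
$$B_{T,n}(t)=\frac1{4\pi^2}\int\tilde K_T(\lambda)I(\lambda)e^{i\lambda t}\,\dd\lambda\qquad(t_0\le t\le t_0+1).$$
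Plancherel's theorem and Lemma~\ref{lem:smoothing} give
$$\int_{t_0}^{t_0+1}|B_{T,n}|^2\,\dd t\ll T^{-2}\int(1+|\lambda|/T)^{-4}|I(\lambda)|^2\,\dd\lambda\ll e^{C_1n}T^{-\delta_2}.$$
Negative $n$ are treated symmetrically. Together with Proposition~\ref{prop:block}, this yields
$$\|B_{T,n}\|_{L^2[t_0,t_0+1]}\ll\min\big(e^{C_1|n|/2}T^{-\delta_2/2},\ e^{-|n|/2}\log^22T\big).$$
Use the first bound when $e^{C_1|n|}\le T^{\delta_2/2}$ and the second otherwise. The sum over $n$ is then bounded by a negative power of $T$.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Write $\|\cdot\|_p$ for the norm of $L^p[t_0,t_0+1]$, with $p\ge2$. Interpolating between Propositions~\ref{prop:block} and~\ref{prop:L2} gives
$$\|B_T\|_p\ll T^{-\delta_1/p}\log^22T,$$
uniformly in $p$ and $t_0$. As $T\to\infty$, we have $Z_T(t)\to Z(t)$ for all but countably many $t$. So \eqref{dyadic} and Fatou's lemma give
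\begin{equation}\label{moments}
\|Z\|_p\ll1+\sum_{j\ge1}j^22^{-j\delta_1/p}\ll p^3.
\end{equation}
Using also \eqref{ZS}, we obtain
\begin{equation}\label{approx}
\|Z-S_T\|_p\ll_pT^{-\delta_1/(2p)}+e^{-t_0/2}\log^32T.
\end{equation}
Part (i) follows from \eqref{moments}, Lemma~\ref{lem:linear} and Chebyshev's inequality, on taking $p$ to be a small multiple of $M^{1/3}$.

For (ii), let $\mathbb G$ be the closure of the one-parameter group $t\mapsto(e^{i\gamma t})_{\gamma>0}$ in the product of circles, equipped with Haar probability measure. Each $S_T$ extends to a continuous function on $\mathbb G$. By the Kronecker--Weyl theorem, time averages of continuous functions converge to their integrals over $\mathbb G$. Hence \eqref{approx} shows that $S_T$ is a Cauchy sequence in every $L^p(\mathbb G)$, $p<\infty$. Call its limit $S$.

For bounded Lipschitz $G$, the estimate \eqref{approx} now gives
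$$\lim_{X\to\infty}\frac1X\int_0^XG(Z(t))\,\dd t=\int_{\mathbb G}G(S).$$
The moment bounds \eqref{moments} extend this to all continuous $G$ of polynomial growth. By Lemma~\ref{lem:linear}, the required measure $P_\Omega$ is the law of $4S-4(a+b)\log2\pi$.

The Fourier coefficient of $S_T$ at the frequency $\lambda$ is $C(\lambda)W((1+i\lambda)/T)$. Since $W(0)=1$, that of $S$ is $C(\lambda)$. This gives the mean, and Parseval's identity gives the variance.

Comparing Fourier coefficients by means of \eqref{Jm} and \eqref{Bstar}, we see that the continuous function $B_T^*$ on $\mathbb G$ is the convolution of $S$, along the flow, with $TK'(Tr)e^{-r}$. This kernel is bounded in $L^1(\R)$. If $S$ were essentially bounded, then $B_T^*(r_0)$ would be bounded uniformly in $T$, contrary to Lemma~\ref{lem:peak}. So $P_\Omega$ has unbounded support.

For (iii), LI implies that $\mathbb G$ is the full product of circles, and the Fourier series of $S$ is the double series in the statement. The phase of $m(\gamma,\gamma)$ has derivative $\gamma(2\theta-1)$. The function $2\theta-1$ has one zero, which is simple, and it tends to $\mp1$ as $s\to\pm\infty$. By stationary phase, $|m(\gamma,\gamma)|\asymp\gamma^{-1/2}$ for large $\gamma$. Fix a zero with $J(\rho,\rho)\neq0$. Conditionally on all the other variables, $S$ is a real trigonometric polynomial of degree two in $X_\gamma$, with leading coefficient $J(\rho,\rho)$. It is nonconstant, so its conditional law is absolutely continuous. Hence so is the law of $S$.
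\end{proof}

\section{Prime points in a thin annulus}

We adapt the classical argument for Goldbach numbers in short intervals (see \cite{MV}), in which one prime is chosen in a moderately short interval and the other in a typical very short one. Near a vertex the boundary is steep, so a thin annulus still has long vertical sections. This is the source of the gain.

We use Selberg's bound on RH (\cite{Selberg}, \cite[Lemma 6]{SV}): for $1\le h\le Y^{1/2}$,
\begin{equation}\label{selberg}
\int_Y^{2Y}\Big(\sum_{y<q\le y+h}\log q-h\Big)^2\dd y\ll hY\log^2Y,
\end{equation}
where $q$ runs over primes.

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
Put
$$L=R^{1/2}\log^3R,\qquad Y=\sqrt{RL},\qquad h=R^{1/8}\log R.$$
Since $\Delta(x)\ll x^{1/2}\log^2x$, the interval $[aR-2L,aR-L]$ contains $\gg L/\log R$ primes $p$. For each of them, set $y_p=Rf(p/R)$.

Near $x=a$ we have $f(x)\asymp(a-x)^{1/2}$ and $|f'(x)|\asymp(a-x)^{-1/2}$. Hence $y_p\asymp Y$, and distinct $y_p$ are $\gg R/Y$ apart. For large $R$, the intervals $[y_p,y_p+2h]$ are therefore disjoint.

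Suppose that none of them contains a prime. Then the integrand in \eqref{selberg} equals $h^2$ on a set of $y\asymp Y$ of measure $\gg hL/\log R$. It follows that
$$h^2\ll\frac YL\log^3R=R^{1/4}(\log R)^{3/2},$$
which is false for large $R$. So one of these intervals contains a prime $q$.

Finally, $\|(p,y_p)\|=R$, and $0\le\partial_y\|(x,y)\|\ll y/x$ for $0\le y\le x$. Thus
$$0\le\|(p,q)\|-R\ll\frac{hY}R=R^{-1/8}(\log R)^{5/2},$$
which proves the theorem.
\end{proof}

\end{document}
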